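# A two-step proof of Sundaram's theorem on the higher $Lie_n^S$ modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each set $S$ of primes, Sundaram defined $S_n$-modules $Lie_n^S$ and proved that their symmetric powers add up to a multiplicity-free sum of power sums. We prove this directly from the definitions, by using twice the fact that every word is uniquely a power of a primitive word. The proof needs no Ramanujan sums, no Möbius or Euler function, and no earlier product formula, not even Thrall's. It also yields the alternating and exterior versions, the Schur positivity consequences, and the extension to arbitrary sets of parts.

## 1. The theorem and its known proofs

### Notation

We work with symmetric power series in $x_1,x_2,\dots$ with rational coefficients, in the notation of [8]. For such a series $F$ without constant term, $p_k[F]=F[p_k]=F(x_1^k,x_2^k,\dots)$. Equivalently, each $p_j$ is replaced by $p_{jk}$. The total symmetric and exterior powers of $F$ are

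$$
H[F]=\sum_{r\ge0}h_r[F]=\exp\sum_{k\ge1}\frac{p_k[F]}{k},\qquad
E[F]=\sum_{r\ge0}e_r[F]=\exp\sum_{k\ge1}(-1)^{k-1}\frac{p_k[F]}{k}. \tag{1}
$$

Let $\omega$ be the involution $p_j\mapsto(-1)^{j-1}p_j$. If $F=\sum_n f_n$ with $f_n$ homogeneous of degree $n$, put $\omega(F)^{alt}=\sum_n(-1)^{n-1}\omega(f_n)$.

Let $S$ be any set of primes, possibly empty or infinite. Let $P(S)$ be the set of positive integers whose prime factors all lie in $S$, and let $Q_n$ be the largest divisor of $n$ in $P(S)$. Let $C_n\le S_n$ be generated by $c=(1\,2\,\cdots\,n)$, and let $\chi$ be the linear character of $C_n$ with $\chi(c)=e^{2\pi iQ_n/n}$. Define

$$
Lie_n^S=\operatorname{ch}\operatorname{Ind}_{C_n}^{S_n}\chi=\frac1n\sum_{g\in C_n}\chi(g)\,p_g,\qquad L^S=\sum_{n\ge1}Lie_n^S. \tag{2}
$$

Here $p_g$ is the power sum indexed by the cycle type of $g$. The second equality is the usual formula for an induced character, inserted into the definition $\operatorname{ch}\varphi=\frac1{n!}\sum_{g\in S_n}\varphi(g)p_g$. The classical Lie series is $Lie=L^\emptyset$.

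**Theorem 1** (Sundaram [14, Theorem 3.5]). *For every set $S$ of primes,*

$$
H[L^S]=\prod_{m\in P(S)}(1-p_m)^{-1},\qquad
H[\omega(L^S)^{alt}]=\prod_{m\in P(S)}(1+p_m).
$$

The first product is the sum of $p_\lambda$ over all partitions with parts in $P(S)$. The second is the same sum restricted to partitions with distinct parts. The variable $t$ in [14] only records degree, and is restored by $x_i\mapsto tx_i$.

### Previous work

For $S=\emptyset$, the two identities are due to Thrall [15] and Cadogan [2]. When $S$ is the set of all primes, the first is due to Solomon [10]. The case $S=\{2\}$ is studied in [13].

The proof of the general case in [14] has four parts:

1. Foulkes' formula [3] for characters induced from $C_n$, with the Ramanujan sums evaluated in closed form as $\phi(d)\,\mu(d/(d,r))/\phi(d/(d,r))$.
2. A computation showing that, for $r=Q_n$ and $d\mid n$, these coefficients do not depend on $n$.
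3. The evaluation of their sum over $d\mid n$ [14, Lemma 3.3].
4. A general plethystic product theorem from an earlier paper [12, Theorem 3.2].

A second route, in [14, §4], replaces part 3 by Möbius inversion but keeps the other three parts.

One can also combine Thrall's theorem with the expansion of a character induced from $C_n$ in the functions $Lie_{n/m}[p_m]$ [14, Corollary 4.12]. That deduction is brief, but the work then lies in its two inputs. In [14], the expansion is itself derived from product formulas of the same kind as Theorem 1.

The recent papers of Hou [4] and Oh [9] settle positivity conjectures from [14], and use Sundaram's identities as quoted results. I know of no simpler proof in the literature than those just listed.

### What is new

The contribution is the proof in §2. It removes all four parts above and assumes only (1) and (2).

Each of its two steps has an antecedent. Step 1 is a form of the necklace description of characters induced from $C_n$, due to Klyachko [5] for faithful characters and to Ahlbach and Swanson [1] in general. Step 2 adapts the classical logarithmic proof of Witt's identity [16]. The observation made here is that, written in terms of words, the logarithms of the two sides of the first identity are the same sum, because
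$$(u^m)^k=(u^k)^m.$$
Neither antecedent is assumed below.

## 2. Proof of Theorem 1

A *word* is a nonempty finite sequence $w=w_1\cdots w_n$ of positive integers. Its length is $|w|=n$ and its weight is $x_w=x_{w_1}\cdots x_{w_n}$. Powers of words are taken under concatenation. A word is *primitive* if it is not a power of a shorter word. The group $C_n$ acts on words of length $n$ by rotation.

We need one standard fact (see [7, Chapter 1]), and we include its proof.

**Lemma.** *Every word $w$ is uniquely of the form $u^m$ with $u$ primitive. If $|w|=n$, then the stabiliser of $w$ in $C_n$ is $\langle c^{n/m}\rangle$.*

*Proof.* The stabiliser is $\langle c^d\rangle$ for some $d\mid n$. For $e\mid n$, the word $w$ is a power of a word of length $e$ exactly when $c^e$ fixes $w$, that is, when $d\mid e$. So the prefix $u$ of length $d$ is the shortest word of which $w$ is a power, and every other such word is a proper power of $u$. Hence $u$ is the unique primitive one, and $m=n/d$. ∎

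From now on, $u$ ranges over primitive words and $w$ over all words. In every sum, each monomial receives finitely many contributions, so terms may be rearranged freely. For a set $T$ of positive integers, define the symmetric series

$$
W_T=\sum_{m\in T}\sum_u\frac{x_u^{\,m}}{|u|}.
$$

**Step 1: $L^S=W_{P(S)}$.**

A permutation $g$ fixes a word exactly when the word is constant on the cycles of $g$. Hence $p_g=\sum_{gw=w}x_w$. By (2) and the Lemma, a word $w=u^m$ of length $n$ therefore contributes $x_w=x_u^m$ to $Lie_n^S$ with coefficient

$$
\frac1n\sum_{g\in C_n:\ gw=w}\chi(g)
=\frac1n\sum_{j=0}^{m-1}e^{2\pi i jQ_n/m}
=\begin{cases} m/n=1/|u| & \text{if } m\mid Q_n,\\ 0&\text{otherwise.}\end{cases} \tag{3}
$$

A divisor $m$ of $n$ divides $Q_n$ exactly when $m\in P(S)$. Summing over all words gives $L^S=W_{P(S)}$.

**Step 2: $H[W_T]=\prod_{m\in T}(1-p_m)^{-1}$ for every $T$.**

By the Lemma, $u^k$ runs through every word exactly once as $u$ and $k\ge1$ vary. This word has weight $x_u^k$ and length $k|u|$. So (1) gives

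$$
\log H[W_T]
=\sum_{m\in T}\sum_{u}\sum_{k\ge1}\frac{x_u^{\,km}}{k|u|}
=\sum_{m\in T}\sum_w\frac{x_w^{\,m}}{|w|}
=\sum_{m\in T}\sum_{n\ge1}\frac{p_m^{\,n}}{n}
=\sum_{m\in T}\log\frac1{1-p_m}. \tag{4}
$$

Steps 1 and 2 prove the first identity.

The second identity follows by a change of signs. Let $\theta$ be the ring automorphism $p_j\mapsto-p_j$. It equals $(-1)^n\omega$ in degree $n$, so $\omega(F)^{alt}=-\theta F$. It also commutes with each substitution $p_j\mapsto p_{jk}$. Therefore (1) gives

$$
H[\omega(F)^{alt}]=\frac1{\theta(H[F])},\qquad E[\omega(F)^{alt}]=\frac1{\theta(E[F])}. \tag{5}
$$

For $F=L^S$, the first expression is $\prod_{m\in P(S)}(1+p_m)$. This completes the proof of Theorem 1. ∎

## 3. The companion results

Nothing in this section is needed for Theorem 1. We show that the same argument gives the other principal results of [14].

### Exterior powers

Since $\sum_k p_k/k-\sum_k p_{2k}/k=\sum_k(-1)^{k-1}p_k/k$, equation (1) gives

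$$
E[F]=H\bigl[F-p_2[F]\bigr]=\frac{H[F]}{p_2\bigl[H[F]\bigr]}. \tag{6}
$$

Theorem 1, (5) and (6) now give the following.

**Corollary 2** ([14, Proposition 3.9]). *For every set $S$ of primes,*

$$
E[L^S]=\prod_{m\in P(S)}\frac{1-p_{2m}}{1-p_m},\qquad
E[\omega(L^S)^{alt}]=\prod_{m\in P(S)}\frac{1+p_m}{1+p_{2m}}.
$$

These formulas contain the two cases stated separately in [14].

- If $2\in S$, the numbers $2m$ are exactly the even elements of $P(S)$, so the factors with even index cancel. In particular, $E[L^S]=H[L^{S\setminus\{2\}}]$.
- If $2\notin S$, every $m\in P(S)$ is odd, so
$$
\omega\bigl(E[L^S]\bigr)=\prod_{m\in P(S)}\frac{1+p_{2m}}{1-p_m}. \tag{7}
$$

### Schur positivity

**Corollary 3** ([14, Theorems 3.6, 3.11 and 3.12]). *For every $S$ and $n$, the sum of $p_\lambda$ over each of the following sets of partitions $\lambda\vdash n$ is the Frobenius characteristic of an $S_n$-module:*

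*(a) those with all parts in $P(S)$;*

*(b) those with all parts in $P(S)$ and an even number of even parts;*

*(c) when $2\notin S$, those whose odd parts lie in $P(S)$ and whose even parts are distinct and lie in $2P(S)$.*

*Proof.* Products and plethysms of characteristics of modules are again characteristics of modules, obtained by induction from Young subgroups and wreath products [11, Proposition 7.18.2 and Theorem A2.7]. So every homogeneous component of $H[L^S]$ and of $E[L^S]$ is the characteristic of a module. The same holds after applying $\omega$, which tensors with the sign representation. Thus (a) follows from Theorem 1, and (c) from (7).

If $A$ is the sum in (a), then the sum in (b) is $\frac12(A+\omega A)$, so its Schur coefficients are nonnegative. They are integers because the Schur coefficients of every $p_\lambda$ are integers. ∎

The remaining families in those three theorems are instances of (a) for particular sets of primes.

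### Arbitrary sets of parts

For a set $T$ of positive integers, Sundaram defines

$$
\psi^T(d)=\sum_{m\mid d,\ m\in T}m\,\mu(d/m),\qquad
f_n^T=\frac1n\sum_{d\mid n}\psi^T(d)\,p_d^{\,n/d},\qquad
F^T=\sum_{n\ge1}f_n^T.
$$

**Theorem 4** ([14, Theorem 4.4]). *Let $G^T=\sum_{k\ge0}\sum_{m\in T}Lie[p_{2^km}]$. Then*

$$
F^T=\sum_{m\in T}Lie[p_m],\qquad H[F^T]=E[G^T]=\prod_{m\in T}(1-p_m)^{-1}.
$$

*Proof.* The series $p_d^{\,n/d}$ is the sum of $x_w$ over the words of length $n$ that are $d$th powers. By the Lemma, $u^m$ is a $d$th power exactly when $d\mid m$. So a word $u^m$ of length $n$ contributes to $f_n^T$ with coefficient $\frac1n\sum_{d\mid m}\psi^T(d)$. By Möbius inversion of the definition of $\psi^T$, this is $m/n=1/|u|$ if $m\in T$, and $0$ otherwise. Hence $F^T=W_T$, and Step 2 gives the formula for $H[F^T]$.

Step 1 gives $Lie=W_{\{1\}}$, so $W_T=\sum_{m\in T}Lie[p_m]$ by the definition of $W_T$.

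Finally, $G^T=\sum_{k\ge0}p_{2^k}[F^T]$, so $G^T-p_2[G^T]=F^T$. By (6), $E[G^T]=H[F^T]$. ∎

The Möbius function appears in this proof only because it is part of the definition of $f_n^T$.

**Remark.** Replace $Q_n$ by a fixed positive integer $r$ in the definition of $\chi$. Then (3) shows that the induced characters sum to $W_T$, where $T$ is the set of divisors of $r$. By Step 2, their total symmetric power is $\prod_{m\mid r}(1-p_m)^{-1}$. So (3) and (4) also prove [12, Theorem 5.6].
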